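\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}

\title[Locally essential subgroups: a short proof]{Tightness and convergence in locally essential subgroups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dikranjan and Shakhmatov showed that a locally essential subgroup $G$ of a locally compact abelian group $K$ has the following properties:
\begin{itemize}
\item[(i)] its tightness equals the character of $K$ (the weight of $K$, when $K$ is compact);
\item[(ii)] it can be radial only when $K$ is metrizable;
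\item[(iii)] unless it is discrete, it has a super-sequence of size $\chi(K)$ with limit $0$.
\end{itemize}

Their argument depends on a structure theorem quoted from a forthcoming paper. We give a short, complete proof of all three assertions from textbook facts. The structural input comes from an elementary lemma on abelian groups, and (i) and (ii) are both read off from one point on the diagonal of a power of $\Z(p)$ or $\Z_p$. We also answer two questions from their paper.
\end{abstract}

\maketitle

{\it Throughout, groups are abelian and topologies are Hausdorff.}

\section{Preliminaries}

We write $t(X)$, $\chi(X)$ and $w(X)$ for the tightness, character and weight of a space $X$, with the convention that cardinal functions are at least $\omega$. Thus $t(X)\le\chi(X)\le w(X)$, and a topological group $G$ is metrizable exactly when $\chi(G)=\omega$.

A space $X$ is {\em radial} if every point in the closure of a set $A\subseteq X$ is the limit of a transfinite sequence in $A$, that is, of a net in $A$ indexed by an ordinal. An infinite set $S\subseteq X$ is a {\em super-sequence converging to $x$} if $x$ is the only non-isolated point of $S$ and $S\setminus U$ is finite for every neighbourhood $U$ of $x$.

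For a prime $p$, we denote by $\Z(p)$, $\Z(p^\infty)$ and $\Z_p$ the cyclic group of order $p$, the Pr\"ufer group and the compact group of $p$-adic integers. The {\em support} of a point in a product of groups is the set of its non-zero coordinates. The main proof uses only the following standard facts.

\begin{fact}[\cite{Fuchs}]\label{fact:algebra}
A torsion group is the direct sum of its primary components. A divisible torsion group is a direct sum of Pr\"ufer groups.
\end{fact}

\begin{fact}[\cite{HR}]\label{fact:duality}
Let $C$ be an infinite compact group with Pontryagin dual $\widehat C$.
\begin{itemize}
\item[(a)] $\chi(C)=w(C)=|\widehat C|$.
\item[(b)] If $\bigoplus_{i\in I}A_i$ is a quotient of $\widehat C$, then $\prod_{i\in I}\widehat{A_i}$ is topologically isomorphic to a closed subgroup of $C$. The duals of $\Z(p)$ and $\Z(p^\infty)$ are $\Z(p)$ and $\Z_p$, respectively.
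\item[(c)] The non-trivial closed subgroups of $\Z_p$ are the groups $p^n\Z_p$, and each is topologically isomorphic to $\Z_p$.
\end{itemize}
\end{fact}

\section{Background on essential subgroups and minimal groups}

\begin{definition}
A subgroup $G$ of a topological group $K$ is {\em locally essential} if there is a neighbourhood $V$ of $0$ in $K$ such that every non-trivial closed subgroup of $K$ contained in $V$ has a non-zero element in $G$. If $V=K$ works, then $G$ is {\em essential}.
\end{definition}

\begin{definition}
A topological group $(G,\mathscr T)$ is {\em locally minimal} if it has a neighbourhood $U$ of $0$ that is not a neighbourhood of $0$ in any strictly coarser Hausdorff group topology. If $U=G$ works, then $G$ is {\em minimal}.
\end{definition}

The two notions are linked by the following result, whose first part combines the Prodanov--Stoyanov theorem with the minimality criterion. It is needed only for the applications.

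\begin{fact}[\cite{DPS,ACDD2}]\label{fact:criterion}
A minimal group has compact completion and is essential in it. A locally minimal group is locally essential in its completion.
\end{fact}

\section{The theorem and its earlier proof}

The following statement collects Theorems 4.1, 4.5 and 7.2 of \cite{DS}. Item (ii) is stated there for compact $K$.

\begin{theorem}[Dikranjan and Shakhmatov]\label{main}
Let $K$ be a locally compact abelian group and $G$ a locally essential subgroup of $K$.
\begin{itemize}
\item[(i)] $t(G)=\chi(G)=\chi(K)$. For compact $K$, also $t(G)=w(G)=w(K)$.
\item[(ii)] Radiality of $G$ implies metrizability of $K$.
\item[(iii)] If $G$ is not discrete, then some super-sequence $S\subseteq G$ with $|S|=\chi(K)$ converges to $0$.
\end{itemize}
\end{theorem}

We prove this in \S\ref{sec:proof}. The hypothesis in (iii), which also appears in \cite[Theorem 7.2]{DS}, is automatic for non-metrizable $K$ by (i). It cannot be dropped in general, since $\{0\}$ is locally essential in the circle group $\T$.

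Together with Fact~\ref{fact:criterion}, the theorem yields the answer given in \cite{DS} to a question of Okunev.

\begin{corollary}[\cite{DS}]
Minimal abelian groups that are radial or have countable tightness are metrizable.
\end{corollary}

The only earlier proof of Theorem~\ref{main} known to us is the one in \cite{DS}. We keep its plan: find a large product inside $K$, and approximate a point of full support by points of finite support. The simplifications are these.

\begin{itemize}
\item[(1)] In \cite{DS} the product is supplied by Theorem 10.6, whose proof is deferred to another paper. Here it is supplied by Lemma~\ref{lem:quotient}, which is proved in full and whose dual is that theorem.
\item[(2)] A single passage to a small compact subgroup (Lemma~\ref{lem:small}) replaces both the decomposition $K\cong\R^n\times K_0$ and the four statements on local essentiality in \cite[10.1, 10.2, 10.4, 10.5]{DS}.
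\item[(3)] We first shrink each factor so that $G$ meets it densely, and then intersect $G$ with the diagonal. This removes the $\Z_p$-module computation and the separate treatment of $\Z(p)$ and $\Z_p$ in \cite[\S 11]{DS}.
\item[(4)] The radial case in \cite[Lemma 11.4]{DS} uses a reduction to injective sequences of regular length, a transfinite induction and the $\Delta$-system lemma. We need only look at countably many coordinates (Lemma~\ref{lem:support}).
\end{itemize}

Several ingredients have earlier sources. Large quotients of uncountable abelian groups were studied by Scott \cite{Scott}; see also \cite[\S1]{HHM}. Lemma~\ref{lem:quotient} belongs to that circle of ideas, and we claim no novelty for its statement. Its dichotomy is a many-summand version of the familiar alternative ``$X\ne pX$ for some $p$, or $X$ is divisible'', used for instance in \cite[Lemma 2.2]{DHP}. Lemma~\ref{lem:small} is the classical construction of Kakutani and Kodaira \cite[Theorem 8.7]{HR}, which Shakhmatov \cite{Sh} applied to essential subgroups. The last step for (iii), choosing one element of $G$ in each factor, is taken from \cite{Sh,DS}.

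\section{Three lemmas}

\begin{lemma}\label{lem:quotient}
A group $X$ of uncountable cardinality $\kappa$ has a quotient that is a direct sum of $\kappa$ groups, each of the form $\Z(p)$ or $\Z(p^\infty)$, where $p$ may depend on the summand.
\end{lemma}

\begin{proof}
These summands are countable, so it suffices to find a quotient of cardinality $\kappa$ that is a direct sum of such groups.

Let $F$ be the free subgroup generated by a maximal $\Z$-linearly independent subset of $X$. Then $T=X/2F$ is torsion. Since $|F|\le\omega\cdot|F/2F|\le\omega\cdot|T|$ and $\kappa=|2F|\cdot|T|$, we have $|T|=\kappa$. Let $T_p$ be the primary components of $T$, and put
\[
R=\bigcap_p pT=\bigoplus_p pT_p.
\]
The group $T/R\cong\bigoplus_pT_p/pT_p$ is a direct sum of groups of prime order, so we are done if $|T/R|=\kappa$.

Otherwise, representatives of the cosets of $R$ generate a subgroup $B$ with $|B|<\kappa$ and $T=B+R$. Then $T=B+pT$ for every prime $p$. Hence $T/B$ is a divisible torsion group of cardinality $\kappa$, and it is a direct sum of Pr\"ufer groups by Fact~\ref{fact:algebra}.
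\end{proof}

\begin{lemma}\label{lem:small}
Every neighbourhood $V$ of $0$ in a locally compact group $K$ contains a compact subgroup $C$ with $\chi(C)=\chi(K)$.
\end{lemma}

\begin{proof}
Choose compact symmetric neighbourhoods $V_n\subseteq V$ of $0$ with $V_{n+1}+V_{n+1}\subseteq V_n$ for $n<\omega$. Then $C=\bigcap_nV_n$ is a compact subgroup. Take a family $\mathscr U$ of at most $\chi(C)$ compact neighbourhoods of $0$ in $K$ with $C\cap\bigcap\mathscr U=\{0\}$. The members of $\mathscr U\cup\{V_n:n<\omega\}$ have intersection $\{0\}$, so by compactness their finite intersections form a base at $0$. Thus $\chi(K)\le\chi(C)\le\chi(K)$.
\end{proof}

\begin{lemma}\label{lem:support}
Let $Z$ be a topological group and $|J|>\tau\ge\omega$. Suppose that all points of $D\subseteq Z^J$ have finite support and that $y\in Z^J$ has support $J$. Then:
\begin{itemize}
\item[(a)] $y\notin\overline A$ whenever $A\subseteq D$ and $|A|\le\tau$;
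\item[(b)] no transfinite sequence in $D$ converges to $y$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The supports of the points of $A$ cover at most $\tau$ coordinates. So some coordinate vanishes on $A$, hence on $\overline A$.

(b) Suppose that $(z_\alpha)_{\alpha<\gamma}$ in $D$ converges to $y$. Fix distinct $j_0,j_1,\ldots\in J$, and choose $\alpha_n<\gamma$ such that $z_\alpha(j_n)\ne0$ for all $\alpha\ge\alpha_n$. If some $\alpha<\gamma$ bounds all the $\alpha_n$, then $z_\alpha$ has infinite support, which is impossible. So the $\alpha_n$ are cofinal in $\gamma$. Then $y$ is in the closure of $\{z_{\alpha_n}:n<\omega\}$, contrary to (a).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

For metrizable $K$ all three items are clear. So let $\kappa=\chi(K)>\omega$, and let $V$ witness the local essentiality of $G$. By Lemma~\ref{lem:small} and Fact~\ref{fact:duality}(a), $V$ contains a compact subgroup $C$ with $|\widehat C|=\kappa$. By Lemma~\ref{lem:quotient} and Fact~\ref{fact:duality}(b), $C$ contains a product
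\[
P=\prod_{i\in I}Z_i,\qquad |I|=\kappa,
\]
in which each $Z_i$ is of the form $\Z(p)$ or $\Z_p$. Since $P$ is compact and lies in $V$,
\begin{equation}\label{eq:essential}
\text{every non-trivial closed subgroup of $P$ contains a non-zero element of $G$.}
\end{equation}
In particular, regarding $Z_i$ as a subgroup of $P$, each group $D_i=G\cap Z_i$ is non-trivial.

\medskip
\noindent{\em Item (iii).} Pick $g_i\in D_i\setminus\{0\}$ for each $i\in I$, and let $S=\{0\}\cup\{g_i:i\in I\}$. The point $g_i$ is the only point of $S$ with non-zero $i$th coordinate, so the $g_i$ are distinct and isolated in $S$. A basic neighbourhood of $0$ in $P$ restricts finitely many coordinates, so it omits only finitely many $g_i$. Thus $S$ is the required super-sequence.

\medskip
\noindent{\em Items (i) and (ii).} Fix a cardinal $\tau$ with $\omega\le\tau<\kappa$. By Fact~\ref{fact:duality}(c), each $\overline{D_i}$ is topologically isomorphic to one of the countably many groups $\Z(p)$, $\Z_p$. Hence there are one such group $Z$ and a set $J\subseteq I$ with $|J|>\tau$ such that $\overline{D_j}\cong Z$ for all $j\in J$. Identify the closed subgroup $\prod_{j\in J}\overline{D_j}$ of $P$ with $Z^J$, factor by factor.

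The group $D=\bigoplus_{j\in J}D_j$ lies in $G$, is dense in $Z^J$, and consists of points of finite support. By \eqref{eq:essential}, the diagonal of $Z^J$ contains a non-zero point $y\in G$. Being constant, $y$ has support $J$. Since $y$ belongs to the closure of $D$ in $G$, Lemma~\ref{lem:support} shows that $t(G)>\tau$ and that $G$ is not radial.

Taking $\tau=\omega$ proves (ii). Letting $\tau$ vary gives $\kappa\le t(G)\le\chi(G)\le\kappa$. If $K$ is compact, then $w(K)=\kappa$, so also $\kappa=t(G)\le w(G)\le w(K)=\kappa$. This proves (i). \qed

\section{Two open problems of Dikranjan and Shakhmatov}

Nothing in this section is needed for Theorem~\ref{main}.

Question 14.1 of \cite{DS} asks whether $t(G)=\chi(G)$ holds for locally minimal abelian groups that are not assumed to be locally precompact. The construction in Lemma~\ref{lem:small} gives a positive answer. The two reductions below are essentially known: see \cite[\S3]{DHP} for large minimal subgroups of locally minimal groups, and \cite[Remark 2.9]{ACDD1} for the argument about character.

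\begin{theorem}
Let $G$ be a locally minimal abelian group. Then $t(G)=\chi(G)$, and $G$ is metrizable if it is radial.
\end{theorem}

\begin{proof}
Let $U$ witness the local minimality of the topology $\mathscr T$ of $G$. Choose symmetric neighbourhoods $V_n$ of $0$ with $V_0+V_0\subseteq U$ and $V_{n+1}+V_{n+1}\subseteq V_n$. Then $N=\bigcap_nV_n$ is a closed subgroup.

We claim that $N$ is minimal. Let $\mathscr S\subseteq\mathscr T|_N$ be a Hausdorff group topology on $N$. The sets $W+O$, where $W$ is a $\mathscr T$-neighbourhood and $O$ an $\mathscr S$-neighbourhood of $0$, form a base at $0$ for a group topology $\mathscr T'\subseteq\mathscr T$. It induces $\mathscr S$ on $N$, because $(W+O)\cap N=(W\cap N)+O$. The intersection of all the sets $W+O$ lies in $\overline N=N$ and is therefore trivial, so $\mathscr T'$ is Hausdorff. Since $V_0+N\subseteq U$, local minimality gives $\mathscr T'=\mathscr T$. Hence $\mathscr S=\mathscr T|_N$.

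Next, take at most $\chi(N)$ neighbourhoods of $0$ in $G$ whose intersection meets $N$ only in $0$, and add the sets $V_n$. Enlarge this family to a family $\mathscr B$ of at most $\chi(N)$ neighbourhoods of $0$ that is closed under finite intersections and in which every member contains $W-W$ for some $W\in\mathscr B$. Then $\mathscr B$ is a base at $0$ for a coarser Hausdorff group topology having $U$ as a neighbourhood of $0$. This topology must be $\mathscr T$, so $\chi(G)\le\chi(N)$.

By Fact~\ref{fact:criterion}, Theorem~\ref{main} applies to $N$. Hence $\chi(G)\le\chi(N)=t(N)\le t(G)$. If $G$ is radial, then so is $N$, and $\chi(G)\le\chi(N)=\omega$.
\end{proof}

A transfinite sequence $(x_\alpha)$ is {\em free} if, for each index $\beta$, the sets $\{x_\alpha:\alpha<\beta\}$ and $\{x_\alpha:\alpha\ge\beta\}$ have disjoint closures. Let $fs(G)$ be the supremum of the cardinalities of free sequences in $G$. Partial diagonals answer \cite[Question 14.5]{DS}.

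\begin{theorem}
Every minimal abelian group $G$ satisfies $fs(G)=t(G)$.
\end{theorem}

\begin{proof}
Let $K$ be the compact completion of $G$. Free sequences are discrete, so $fs(G)\le w(G)=t(G)$. Now let $\omega\le\tau<t(G)$. By \S\ref{sec:proof}, $K$ contains a power $Z^{\tau^+}$ with $Z=\Z(p)$ or $Z=\Z_p$.

For $\alpha<\tau^+$, the points of this power that are constant on $[0,\alpha]$ and zero elsewhere form a non-trivial closed subgroup. It contains a non-zero $x_\alpha\in G$. Since $Z\setminus\{0\}$ is a countable union of closed subsets of $Z$, there are a closed set $E\subseteq Z\setminus\{0\}$ and a set $A\subseteq\tau^+$ of size $\tau^+$ with $x_\alpha(0)\in E$ for all $\alpha\in A$. For $\alpha,\beta\in A$, we have $x_\alpha(\beta)=0$ if $\alpha<\beta$, and $x_\alpha(\beta)\in E$ if $\alpha\ge\beta$. So $(x_\alpha)_{\alpha\in A}$ is free, and $fs(G)>\tau$.
\end{proof}

\end{document}
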